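\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kS}{{\mathcal S}}
\newcommand{\kM}{{\mathcal M}}
\newcommand{\kX}{{\mathcal X}}
\newcommand{\kL}{{\mathcal L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Schoenberg matrices of separated sets\\ and logarithmic convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Golinskii, Malamud and Oridoroga says that the matrix $[f(|x_j-x_k|)]$ is bounded below by a positive constant whenever $f$ is a nonconstant radial $\ell^2$-positive definite function and $\{x_j\}\subset\R^n$ is separated. It also tells when this matrix is a bounded operator. We prove the whole theorem \emph{without the Fourier transform and without constructing a minorant}. One comparison of a sum with an integral gives boundedness and shows that narrow Gaussians have diagonally dominant matrices. The Cauchy--Schwarz inequality then carries the lower bound to Gaussians of every width. We also show that the more general statement from which the theorem was originally deduced is false, and we give a substitute for it.
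\end{abstract}

\textbf{Key words}. Schoenberg matrices, Schur test, heat kernel, logarithmic convexity, Riesz sequences

\tableofcontents

\section{Introduction}

In 1938 Schoenberg \cite{Sch} identified the radial functions that are positive definite in every Euclidean space: they are the mixtures of Gaussians. Scattered data interpolation and the spectral theory of point interactions call for more than positivity, namely for a lower bound that does not deteriorate as points are added. The main theorem of Golinskii, Malamud and Oridoroga \cite{GMO} provides such a bound, together with a criterion for boundedness. Our goal is an elementary proof of that theorem. All references to \cite{GMO} are to its arXiv version.

Fix $n\in\N$ and put $\R_+=[0,\infty)$. We write $X\in\kX_n$ if $X=\{x_j\}_{j\in\N}\subset\R^n$ is \emph{separated}, that is,
\[
d_*(X):=\inf_{j\ne k}|x_j-x_k|>0 .
\]
The linear span of $X$ is denoted by $\kL(X)$.

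\begin{definition}
The \emph{Schoenberg matrix} of $f:\R_+\to\R$ on $X$ is $\kS_X(f)=[f(|x_j-x_k|)]_{j,k\in\N}$. The function $f$ is \emph{strongly $X$-positive definite} if there is $c>0$ such that
\begin{equation}\label{strong}
\sum_{j,k}f(|x_j-x_k|)\,\xi_j\overline{\xi_k}\ \ge\ c\,\|\xi\|^2
\end{equation}
for all finitely supported $\xi\in\ell^2=\ell^2(\N)$.
\end{definition}

If its columns lie in $\ell^2$, the matrix $\kS_X(f)$ defines a symmetric operator on finitely supported vectors, whose closure we denote by $S_X(f)$. As in \cite{GMO}, \emph{invertible} means having a bounded inverse. For unbounded operators the inverse is understood on the range.

\begin{definition}
Let $\delta>0$. A set $Y=\{y_j\}\in\kX_n$ with $d=\dim\kL(Y)$ is \emph{$\delta$-regular} if there are $c_0>0$ and $r_0\ge0$ such that
\begin{equation}\label{regular}
\#\{k:\ r\le|y_k-y_j|<r+\delta\}\ge c_0r^{d-1},\qquad r\ge r_0,\quad j\in\N .
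\end{equation}
\end{definition}

Let $\kM_+$ be the class of nonincreasing functions $f:\R_+\to\R_+$ with $f(0)=1$. The first result is \cite[Theorem 1.4]{GMO}, with the constant $d^25^d$ lowered to $d\,3^d$.

\begin{theorem}\label{A}
Let $f\in\kM_+$, $X\in\kX_n$, $d=\dim\kL(X)$, and $J=\int_0^\infty t^{d-1}f(t)\,dt$.
\begin{itemize}
\item[\em (i)] If $J<\infty$, then $S_X(f)$ is bounded and $\|S_X(f)-I\|\le d\,(3/d_*(X))^d\,J$.
\item[\em (ii)] If $d_*(X)>3(dJ)^{1/d}$, then $S_X(f)$ is invertible.
\item[\em (iii)] If $S_Y(f)$ is bounded for some $\delta$-regular $Y$ with $\dim\kL(Y)=d$, then $J<\infty$.
\end{itemize}
\end{theorem}

For $0<\alpha\le2$ let $\Phi_\infty(\alpha)\subset\kM_+$ be the class of functions
\begin{equation}\label{alpha}
f(t)=\int_{\R_+}e^{-st^\alpha}\,\sigma(ds),\qquad t\ge0,
\end{equation}
with $\sigma$ a probability measure on $\R_+$. By Schoenberg's theorem, $\Phi_\infty(2)$ consists of all radial $\ell^2$-positive definite functions with $f(0)=1$. Here is the main theorem, \cite[Theorem 1.7]{GMO}. The function $f\equiv1$, whose matrix has rank one, is tacitly excluded there.

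\begin{theorem}\label{B}
Let $f\in\Phi_\infty(\alpha)$, $0<\alpha\le2$, be nonconstant, let $X\in\kX_n$, and let $d=\dim\kL(X)$.
\begin{itemize}
\item[\em (i)] $f$ is strongly $X$-positive definite. In particular, if $S_X(f)$ is defined, then it is positive definite and invertible.
\item[\em (ii)] $S_X(f)$ is bounded and invertible on $\ell^2$ provided that
\begin{equation}\label{moment}
\int_{\R_+}s^{-d/\alpha}\,\sigma(ds)<\infty .
\end{equation}
\item[\em (iii)] If $S_Y(f)$ is bounded for some $\delta$-regular $Y$ with $\dim\kL(Y)=d$, then \eqref{moment} holds.
\end{itemize}
\end{theorem}

The difficulty lies in (i), and the idea of the proof is as follows. The quadratic form of the heat kernel on $X$ is a logarithmically convex function of time, by the Cauchy--Schwarz inequality. For small times it is known up to a constant factor, because the matrix is diagonally dominant. A logarithmically convex function cannot decay faster later than it does at the start, so the form is bounded below at each later time.

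\medskip

Let us compare this with earlier proofs. The case $n=d=3$, $\alpha=1$ was obtained by Malamud and Schm\"udgen \cite{MS} by spectral methods. The proof in \cite{GMO} also starts from a diagonally dominant matrix, and we keep that starting point. It then transfers the lower bound between radial positive definite functions whose spectral measures are equivalent. This step is not valid. Example~\ref{counter} below disproves \cite[Theorem 1.6]{GMO}, from which (i) is deduced there, and also \cite[Proposition 1.8 and Theorem 1.9]{GMO}. Section~\ref{phin} shows how to amend these statements.

Correct proofs of (i) are contained in the literature on radial basis functions, beginning with Ball \cite{Ball} and Narcowich and Ward \cite{NW1,NW2}; see also \cite{Scha}, \cite[Chapter 12]{Wend} and \cite{DI}. They pass to the Fourier transform, construct a compactly supported minorant of the spectral density, and estimate the matrix of that minorant. The simplest treatment known to us, by Wenzel and Iske \cite[Section 3]{WI}, instead applies the multivariate Ingham inequality. That inequality is proved in turn with an auxiliary function built from the first Dirichlet eigenfunction of a ball \cite[Chapter 8]{KL}.

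Our proof has no counterpart to these constructions. The Gaussian case uses only the convolution formula for Gaussians and the row sum estimate that part (ii) requires anyway. The case $\alpha<2$ reduces to it by Bernstein's classical theorem. We do not try to match the numerical constants of \cite{DI,WI}.

The tools themselves are old. Logarithmic convexity is a standard route to backward uniqueness for parabolic equations; see Agmon and Nirenberg \cite{AN}. Gaussian matrices are written as Gram matrices in \cite[Section 4.2]{GMO}, among many other places. In \cite[Section 4]{WI} H\"older's inequality is used to compare the forms of two Mat\'ern kernels, once the lower bound has been obtained from Ingham's inequality. We have not seen logarithmic convexity used to obtain the lower bound itself.

\section{Preliminaries}

\subsection{Mixtures of Gaussians}

The heat kernels $p_t(x)=(\pi t)^{-n/2}e^{-|x|^2/t}$, $t>0$, satisfy
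\begin{equation}\label{semigroup}
\int_{\R^n}p_a(x-y)\,p_b(x-z)\,dx=p_{a+b}(y-z),
\end{equation}
as one sees by completing the square.

A function $\varphi\in C^\infty(0,\infty)$ is \emph{completely monotone} if $(-1)^k\varphi^{(k)}\ge0$ for all $k\ge0$. Bernstein's theorem \cite[Chapter IV]{Wid} says that such a function with $\varphi(+0)=1$ has the form $\varphi(u)=\int_{\R_+}e^{-uy}\rho(dy)$ for a probability measure $\rho$. It has the following well-known consequence.

\begin{lemma}\label{mixture}
$\Phi_\infty(\alpha)\subset\Phi_\infty(2)$ for $0<\alpha\le2$.
\end{lemma}

\begin{proof}
Let $\beta=\alpha/2$ and $\varphi(u)=e^{-u^\beta}$. We have $-\varphi'=\beta u^{\beta-1}\varphi$, and $u^{\beta-1}$ is completely monotone. By Leibniz's rule and induction on $k$, so is $\varphi$. Hence $e^{-st^\alpha}=\varphi(s^{2/\alpha}t^2)=\int e^{-s^{2/\alpha}yt^2}\rho(dy)$. Now integrate with respect to $\sigma$.
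\end{proof}

\subsection{The Schur test}

\begin{lemma}\label{schur}
A real symmetric matrix with $\sup_j\sum_k|a_{jk}|\le C$ defines a self-adjoint operator on $\ell^2$ of norm at most $C$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\sum_{j,k}|a_{jk}\xi_k\eta_j|\le\Bigl(\sum_{j,k}|a_{jk}||\xi_k|^2\Bigr)^{1/2}\Bigl(\sum_{j,k}|a_{jk}||\eta_j|^2\Bigr)^{1/2}\le C\|\xi\|\,\|\eta\|.\qedhere
\]
\end{proof}

\section{Schoenberg matrices as bounded operators}

We use the usual packing by disjoint balls, but compare the row sum directly with an integral.

\begin{lemma}\label{rows}
Let $f\in\kM_+$, $X\in\kX_d$ and $\varepsilon=d_*(X)$. Then for every $j$
\[
\sum_{k\ne j}f(|x_k-x_j|)\le d\Bigl(\frac3\varepsilon\Bigr)^d\int_0^\infty t^{d-1}f(t)\,dt .
\]
\end{lemma}

\begin{proof}
The open balls $B_k\subset\R^d$ with centres $x_k$ and radius $\varepsilon/2$ are disjoint. Each has volume $\omega(\varepsilon/2)^d$, where $\omega$ is the volume of the unit ball. If $k\ne j$ and $y\in B_k$, then $|y-x_j|\le\frac32|x_k-x_j|$, so $f(|x_k-x_j|)\le f(\frac23|y-x_j|)$. Averaging over $B_k$ and summing over $k$, we obtain
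\[
\sum_{k\ne j}f(|x_k-x_j|)\le\frac1{\omega(\varepsilon/2)^d}\int_{\R^d}f\bigl(\tfrac23|y|\bigr)\,dy
=d\Bigl(\frac3\varepsilon\Bigr)^d\int_0^\infty t^{d-1}f(t)\,dt.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(i), (ii). Identify $\kL(X)$ with $\R^d$ and apply Lemmas \ref{rows} and \ref{schur} to $\kS_X(f)-I$. Under the assumption of (ii) this gives $\|S_X(f)-I\|<1$.

(iii). Let $S=S_Y(f)$ and $\eta>0$. Put $f_\eta(t)=e^{-\eta t}f(t)$ and $v_k=e^{-\eta|y_k-y_1|}$. Lemma~\ref{rows}, applied to $e^{-2\eta t}$, shows that $v\in\ell^2$.

Fix $j$. A point $y_k$ is counted in \eqref{regular} only for $r$ in an interval of length $\delta$, and for these $r$ we have $f_\eta(|y_k-y_j|)\ge f_\eta(r+\delta)$. Integration over $r$ therefore gives
\[
\sum_kf_\eta(|y_k-y_j|)\ \ge\ m_\eta:=\frac{c_0}\delta\int_{r_0}^\infty r^{d-1}f_\eta(r+\delta)\,dr .
\]
Since $v_k\ge v_je^{-\eta|y_k-y_j|}$, it follows that $(Sv)_j\ge m_\eta v_j$ for all $j$. Thus $m_\eta\le\|S\|$. Letting $\eta\downarrow0$, we find $\int_{r_0}^\infty r^{d-1}f(r+\delta)\,dr<\infty$. As $f$ is bounded, $J<\infty$.
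\end{proof}

\section{Schoenberg matrices and the heat kernel}

\subsection{Strong $X$-positive definiteness}

Let $X\in\kX_n$ and $\varepsilon=d_*(X)$. For a finitely supported $\xi$ with $\|\xi\|=1$ put
\[
G(t)=\sum_{j,k}e^{-|x_j-x_k|^2/t}\,\xi_j\overline{\xi_k},\qquad t>0 .
\]
Lemmas \ref{rows} and \ref{schur}, applied in $\R^n$ to $e^{-r^2/t}$, give $|G(t)-1|\le\Gamma(\frac n2+1)(9t/\varepsilon^2)^{n/2}$. So there is $t_0=t_0(n,\varepsilon)>0$ such that
\begin{equation}\label{small}
\tfrac12\le G(t)\le\tfrac32,\qquad 0<t\le t_0 .
\end{equation}
The key step extends the lower bound to all times.

\begin{proposition}\label{gauss}
There is $\kappa=\kappa(n,\varepsilon)>0$ such that $G(T)\ge\frac12e^{-\kappa T}$ for all $T>0$.
\end{proposition}

\begin{proof}
Put $Q(t)=(\pi t)^{-n/2}G(t)$ and $u_a=\sum_j\xi_j\,p_a(\cdot-x_j)$. By \eqref{semigroup}, $Q(a+b)=\langle u_a,u_b\rangle_{L^2(\R^n)}$. Hence $Q\ge0$, and the Cauchy--Schwarz inequality gives
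\begin{equation}\label{logconvex}
Q(a+b)^2\le Q(2a)\,Q(2b),\qquad a,b>0 .
\end{equation}

Let $N=\lceil 2T/t_0\rceil$, $h=T/N$, and $q_m=Q(mh)$ for $m\in\N$. Since $2h\le t_0$, \eqref{small} shows that $q_1>0$ and $q_2/q_1\ge\theta:=2^{-n/2}/3$. By \eqref{logconvex}, $q_m^2\le q_{m-1}q_{m+1}$ for $m\ge2$. So all $q_m$ are positive and the ratios $q_{m+1}/q_m$ are nondecreasing. Thus $q_N\ge\theta^{N-1}q_1$, that is,
\[
G(T)\ge N^{n/2}\theta^{N-1}G(h)\ge\tfrac12\,\theta^{2T/t_0}.
\]
This is the claim with $\kappa=(2/t_0)\log(1/\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(i). By Lemma \ref{mixture}, $f(t)=\int_{\R_+}e^{-st^2}\tau(ds)$ with a probability measure $\tau$. Since $f$ is nonconstant, $\tau((0,\infty))>0$. For a finitely supported unit vector $\xi$, Proposition \ref{gauss} gives
\begin{align*}
\sum_{j,k}f(|x_j-x_k|)\,\xi_j\overline{\xi_k}
&=\tau(\{0\})\Bigl|\sum_j\xi_j\Bigr|^2+\int_{(0,\infty)}G(1/s)\,\tau(ds)\\
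&\ge\frac12\int_{(0,\infty)}e^{-\kappa/s}\,\tau(ds)=:c>0 .
\end{align*}
This is \eqref{strong}. If $S_X(f)$ is defined, the inequality passes to the closure, so $\langle S_X(f)\xi,\xi\rangle\ge c\|\xi\|^2$ on the whole domain. Hence $S_X(f)$ has an inverse of norm at most $1/c$.

(ii), (iii). By Tonelli's theorem,
\[
\int_0^\infty t^{d-1}f(t)\,dt=\frac1\alpha\,\Gamma\Bigl(\frac d\alpha\Bigr)\int_{\R_+}s^{-d/\alpha}\,\sigma(ds),
\]
where both sides may be infinite. So \eqref{moment} is the condition $J<\infty$ of Theorem~\ref{A}, which gives (iii) and the boundedness in (ii). By (i), the bounded self-adjoint operator $S_X(f)$ satisfies $S_X(f)\ge cI$, and so is invertible on all of $\ell^2$.
\end{proof}

\subsection{Positive definite functions in a fixed dimension}\label{phin}

Nothing in this subsection is needed for Theorems \ref{A} and \ref{B}. Let $\Phi_n$ be the class of functions $f$ such that $f(|x|)=\int_{\R^n}e^{i(u,x)}\mu(du)$ for a finite positive rotation invariant measure $\mu$. Let $\nu$ be the image of $\mu$ under $u\mapsto|u|$. Then
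\begin{equation}\label{fourier}
\sum_{j,k}f(|x_j-x_k|)\,\xi_j\overline{\xi_k}=\int_{\R^n}|P(u)|^2\mu(du),\qquad P(u):=\sum_j\xi_je^{i(u,x_j)} .
\end{equation}
According to \cite[Theorem 1.6]{GMO}, for $n\ge2$ the function $f$ is strongly $X$-positive definite for all $X\in\kX_n$ as soon as $\nu$ is equivalent to Lebesgue measure. This fails in every dimension.

\begin{example}\label{counter}
Let $\mu=w\,du$, where $w(u)=Ce^{-|u|^2}\sin^2(\pi|u|^2)$ and $C$ is chosen so that $f(0)=1$. Then $\nu$ is equivalent to Lebesgue measure on $\R_+$. The periodization $W(u)=\sum_{m\in\Z^n}w(u+m)$ is continuous, and $W(0)=0$ because each $|m|^2$ is an integer.

Take $X=2\pi\Z^n$. Let $\xi$ equal $N^{-n/2}$ at the points $2\pi k$ with $k\in\{1,\dots,N\}^n$, and zero elsewhere. Then $\|\xi\|=1$ and $|P|^2$ is the Fej\'er kernel of $\R^n/\Z^n$. Therefore
\[
\int_{\R^n}|P|^2w\,du=\int_{[-1/2,1/2]^n}|P|^2W\,du\ \longrightarrow\ W(0)=0,\qquad N\to\infty,
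\]
and \eqref{strong} fails.

Next, define a real radial Schwartz function $g$ by its unitary Fourier transform $\widehat g(u)=\sqrt C\,e^{-|u|^2/2}\sin(\pi|u|^2)$. Then $\widehat g\ne0$ a.e., and the Gram matrix of the translates $g(\cdot-x_j)$ is $\kS_X(f)$. Moreover, $f$ has the rapidly decreasing majorant $\sup_{r\ge t}|f(r)|\in\kM_+$. So $g$ meets the hypotheses of \cite[Proposition 1.8 and Theorem 1.9]{GMO}, although its translates along the separated set $X$ have no lower Riesz bound.
\end{example}

The gap is in the necessity part of \cite[Proposition 4.3]{GMO}: the set of radii produced there depends on $\xi$. The remedy is to ask for a lower bound on the density in place of positivity almost everywhere. The resulting statement is a form of the Ingham--Kahane inequality \cite{Ing,Kah,KL}, and it too follows from \eqref{small}.

\begin{proposition}\label{ingham}
Let $\mu$ be a finite positive measure on $\R^n$. Suppose that there are arbitrarily large balls on each of which $\mu$ dominates a positive multiple of Lebesgue measure. Then for each $X\in\kX_n$ there is $c>0$ such that $\int|P|^2d\mu\ge c\|\xi\|^2$ for all finitely supported $\xi$.
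\end{proposition}

\begin{proof}
Let $\|\xi\|=1$ and $\gamma_t(u)=(t/4\pi)^{n/2}e^{-t|u|^2/4}$, so that $G(t)=\int|P|^2\gamma_t\,du$. By \eqref{small},
\[
\int_{\R^n}|P|^2\bigl(\gamma_{t_0}-\tfrac16\gamma_{t_0/2}\bigr)\,du\ge\tfrac12-\tfrac14=\tfrac14 .
\]
The weight is at most $\gamma_{t_0}(0)$, and it is negative for $|u|>R$ with some $R=R(n,\varepsilon)$. Hence $\int_{|u|\le R}|P|^2du\ge(4\gamma_{t_0}(0))^{-1}$. Replacing $\xi_j$ by $\xi_je^{i(a,x_j)}$ moves the centre of this ball to any $a\in\R^n$. It remains to choose a ball on which the hypothesis holds.
\end{proof}

\begin{remark}
By \eqref{fourier} and Proposition \ref{ingham}, \cite[Theorem 1.6]{GMO} holds if $\nu$ dominates a positive multiple of Lebesgue measure on each of a sequence of intervals whose lengths tend to infinity. Indeed, the corresponding shells contain arbitrarily large balls. Similarly, take $\mu=|\widehat g|^2du$ for a radial $g\in L^2(\R^n)$ such that $\widehat g$ is continuous and has no zeros. Then the translates of $g$ along any separated set have a lower Riesz bound, which is the implication that failed in Example~\ref{counter}. This covers the Gaussian and Mat\'ern systems considered in \cite{GMO}.
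\end{remark}

\begin{thebibliography}{99}

\bibitem{AN}
S. Agmon, L. Nirenberg, \textit{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. {\bf 20} (1967), 207--229.

\bibitem{Ball}
K. Ball, \textit{Eigenvalues of Euclidean distance matrices}, J. Approx. Theory {\bf 68} (1992), 74--82.

\bibitem{DI}
B. Diederichs, A. Iske, \textit{Improved estimates for condition numbers of radial basis function interpolation matrices}, J. Approx. Theory {\bf 238} (2019), 38--51.

\bibitem{GMO}
L. Golinskii, M. Malamud, L. Oridoroga, \textit{Schoenberg matrices of radial positive definite functions and Riesz sequences in $L^2(\R^n)$}, arXiv:1403.2234 (2014).

\bibitem{Ing}
A.E. Ingham, \textit{Some trigonometrical inequalities with applications to the theory of series}, Math. Z. {\bf 41} (1936), 367--379.

\bibitem{Kah}
J.-P. Kahane, \textit{Pseudo-p\'eriodicit\'e et s\'eries de Fourier lacunaires}, Ann. Sci. \'Ecole Norm. Sup. {\bf 79} (1962), 93--150.

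\bibitem{KL}
V. Komornik, P. Loreti, \textit{Fourier Series in Control Theory}, Springer, New York, 2005.

\bibitem{MS}
M.M. Malamud, K. Schm\"udgen, \textit{Spectral theory of Schr\"odinger operators with infinitely many point interactions and radial positive definite functions}, J. Funct. Anal. {\bf 263} (2012), 3144--3194.

\bibitem{NW1}
F.J. Narcowich, J.D. Ward, \textit{Norms of inverses and condition numbers for matrices associated with scattered data}, J. Approx. Theory {\bf 64} (1991), 69--94.

\bibitem{NW2}
F.J. Narcowich, J.D. Ward, \textit{Norm estimates for the inverses of a general class of scattered-data radial-function interpolation matrices}, J. Approx. Theory {\bf 69} (1992), 84--109.

\bibitem{Scha}
R. Schaback, \textit{Error estimates and condition numbers for radial basis function interpolation}, Adv. Comput. Math. {\bf 3} (1995), 251--264.

\bibitem{Sch}
I.J. Schoenberg, \textit{Metric spaces and completely monotone functions}, Ann. of Math. {\bf 39} (1938), 811--841.

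\bibitem{Wend}
H. Wendland, \textit{Scattered Data Approximation}, Cambridge University Press, 2005.

\bibitem{WI}
T. Wenzel, A. Iske, \textit{Spectral alignment of kernel matrices and applications}, arXiv:2409.04263 (2024).

\bibitem{Wid}
D.V. Widder, \textit{The Laplace Transform}, Princeton University Press, 1946.

\end{thebibliography}
\end{document}
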